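\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\bR{\mathbb R}
\newcommand\bE{\mathbb E}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\ba{\bar a}
\newcommand\bP{\bar P}
\newcommand\ve{\varepsilon}

\begin{document}

\title[Kinetic equations with coefficients rough in velocity]{Global $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations with coefficients rough in velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K70, 35H10, 35B45, 35R05}
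\keywords{Kinetic equations, maximal regularity, partially VMO coefficients, Muckenhoupt weights.}

\begin{abstract}
We study kinetic Kolmogorov-Fokker-Planck equations in nondivergence form whose leading coefficients need not have small oscillation in the velocity $v$. For coefficients independent of the position $x$ and any $p\in(1,\infty)$, we show that the kinetic $L_p$ estimate is equivalent to the parabolic $L_p$ estimate in $(t,v)$. We then prove a priori estimates and unique solvability for coefficients that are VMO in $x$ and admissible for the parabolic theory in $(t,v)$. For coefficients measurable in one velocity direction, the results hold for all $p$ and all kinetic Muckenhoupt weights. Counterexamples show that the regularity in $x$ cannot be dropped for any $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\bR^n_T=(-\infty,T)\times\bR^{n-1}$, where $T\in(-\infty,\infty]$. Points of $\bR^{1+2d}$ are written as $z=(t,x,v)$. We consider the operator
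$$
Pu=Yu-a^{ij}(z)D_{v_iv_j}u,\qquad Y=\partial_t-v\cdot D_x,
$$
with a bounded, uniformly elliptic matrix $a$. Our aim is to find out how much regularity of $a$ is needed to bound $D_v^2u$ by $Pu$ in $L_p$.

Interior estimates for coefficients that are VMO in all variables go back to \cite{BCM}. Global estimates were obtained in \cite{BCLP,NZ} for uniformly continuous coefficients and in \cite{CZ} for $a=a(t)$. Dong and Yastrzhembskiy \cite{DY} treated coefficients that are measurable in $t$ and VMO in $(x,v)$, in mixed-norm spaces with product weights. Biagi and Bramanti \cite{BB} covered general Kolmogorov drifts under the same kind of condition. Weighted Hessian estimates based on sparse domination are in \cite{GT}. To our knowledge, all existing $L_p$ bounds for $D_v^2u$ require $a$ to have small mean oscillation in $v$. In particular, they exclude a matrix that takes two arbitrary values on the two sides of $\{v_1=0\}$. The parabolic theory has long allowed such coefficients \cite{KK,Kr09,D}.

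For merely measurable $a$, Aleksandrov and Harnack estimates were recently proved in \cite{HZ,LMMNSZ}. For measurable $a(t,v)$, Loher, Mooney, and Mouhot \cite{LMM} established enhanced dissipation and a sharp Aleksandrov estimate. These results do not give $L_p$ bounds for $D_v^2u$. In the negative direction, Dong and Wang \cite{DW} showed that kinetic Schauder estimates fail without regularity in $x$.

The present paper extends the main theorem of \cite{DY} in three ways.

First, we determine the exact condition in $(t,v)$. If $a$ does not depend on $x$, the kinetic estimate in $L_p$ holds \emph{if and only if} the parabolic estimate for $\partial_t-a^{ij}D_{v_iv_j}$ holds with the same $p$ (Theorem \ref{transfer}).

Second, we prove estimates and solvability whenever $a$ is close in the mean, on each small cylinder, to such a coefficient (Theorem \ref{main}). This includes partially VMO coefficients, for all $p$ and all weights in the kinetic $A_p$ class. When $d=1$ and $p=2$, it includes every coefficient that is measurable in $(t,v)$ and VMO in $x$.

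Third, we show that the remaining condition in $x$ cannot be removed for any $p$ (Theorem \ref{counter}). For $p>3/2$, the estimate fails even for coefficients independent of $v$.

Let us describe the proof of the first result. We decompose $u$ into narrow frequency bands in $x$. On a parabolic cube of the matching size, and in the Galilean frame of that cube, each piece solves a parabolic equation with an imaginary potential. The potential produces damping through the cancellation mechanism of \cite{LMM}. The main difficulty is to sum over the frequencies in $L_p$, since the changes of frame are large translations in $x$ that differ from scale to scale. We choose the frames along a dyadic tree so that, at each point $(t,v)$, they agree with a single translation up to errors of the right size. The Fefferman-Stein vector-valued inequality then applies. The second result follows by a real-variable argument in the spirit of \cite{CP,AM}, applied both to $P$ and to its adjoint. A Poincar\'e inequality derived from Korn's inequality keeps this argument local, so the nonlocal terms of \cite{DY} do not appear.

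Section \ref{s2} contains the statements and Section \ref{s3} some auxiliary results. The model equation is treated in Section \ref{s4}, the main theorem is proved in Section \ref{s5}, and the counterexamples are built in Section \ref{s6}.

\section{Notation and statement of the main results}\label{s2}

\subsection{Notation and assumptions}
We use the kinetic and parabolic cylinders
\begin{align*}
Q_r(z_0)&=\{z:-r^2<t-t_0<0,\ |x-x_0+(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\\
C_r(t_0,v_0)&=(t_0-r^2,t_0)\times B_r(v_0),
\end{align*}
and omit the center when it is the origin. We write $[f]_{q,G}=(\fint_G|f|^q)^{1/q}$ and $q'=q/(q-1)$. A weight $w$ on $\bR^{1+2d}$ belongs to $A_p$ if
$$
[w]_{A_p}:=\sup_Q\Big(\fint_Qw\Big)\Big(\fint_Qw^{1-p'}\Big)^{p-1}<\infty,
$$
where $Q$ runs over all kinetic cylinders. It belongs to $RH_\sigma$ if $[w]_{\sigma,Q}\le N[w]_{1,Q}$ for all $Q$. The space $S_p(G,w)$ consists of all $u$ with $u,D_vu,D_v^2u,Yu\in L_p(G,w)$. We drop $w$ if $w\equiv1$. By $M_t,M_x,M_v$ we denote the Hardy-Littlewood maximal operators in the indicated variables. Constants $N$ may change from line to line.

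\begin{assumption}\label{ell}
The functions $a,b,c$ are real and measurable. The matrix $a$ is symmetric with eigenvalues in $[\delta,\delta^{-1}]$, where $\delta\in(0,1)$, and $|b|+|c|\le L$.
\end{assumption}

Let $\cS_\delta$ be the set of symmetric matrices $\ba(t,v)$ with eigenvalues in $[\delta,\delta^{-1}]$ that are smooth with bounded derivatives. No constant below depends on these derivatives. For $\ba\in\cS_\delta$, put
$$
H=\partial_t-\ba^{ij}D_{v_iv_j},\qquad \bP=Y-\ba^{ij}D_{v_iv_j}.
$$
Let $\cK_p(\ba)\le\infty$ be the least constant $K$ in the \emph{parabolic} estimate
\begin{equation}\label{par}
\|D_v^2g\|_{L_p(\bR^{1+d}_T)}\le K\|Hg\|_{L_p(\bR^{1+d}_T)},\qquad g\in C_0^\infty(\bR^{1+d}),\quad T\in\bR .
\end{equation}
We consider two families of model coefficients:
\begin{itemize}
\item[--] $\cA_p(K)=\{\ba\in\cS_\delta:\cK_p(\ba)\le K\}$;
\item[--] $\cB$, the set of $\ba\in\cS_\delta$ such that, for some unit vector $e$, $\ba$ is a function of $(t,e\cdot v)$, and $\ba^{ij}e_ie_j$ is a function of $t$ alone or of $e\cdot v$ alone.
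\end{itemize}
By a theorem of Dong \cite[Theorems 3.1 and 4.1]{D}, after a rotation and scaling,
\begin{equation}\label{dong}
\cK_q(\ba)\le N(d,q,\delta)\qquad\text{for all }\ba\in\cB,\ q\in(1,\infty).
\end{equation}
The change of variables $z\mapsto(t_0+r^2t,\,x_0+r^3x-r^2tv_0,\,v_0+rv)$ maps $Q_1$ onto $Q_r(z_0)$. It preserves the form of $P$ and both families.

\begin{assumption}[$\cA,\gamma_0$]\label{osc}
There is $R_0>0$ such that for every $z_0$ and $r\le R_0$ one can find $\ba\in\cA$, depending on $z_0$ and $r$, with
$$
\fint_{Q_r(z_0)}|a(t,x,v)-\ba(t,v)|\,dz\le\gamma_0 .
$$
\end{assumption}

Since only closeness in $L_1$ is required, it makes essentially no difference if $\ba$ is merely an a.e.\ limit of elements of $\cA$. Thus, for $\cA=\cB$, the model coefficients may be just measurable in $t$ and $e\cdot v$. The assumption of \cite{DY} is the special case $\ba=\ba(t)$.

\subsection{Main results}

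\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $K\ge1$, $T\in(-\infty,\infty]$, and let Assumption \ref{ell} hold. Suppose that either
$$
\text{\rm(a)}\ \ \cA=\cB\ \text{ and }\ [w]_{A_p}\le K,\qquad\text{or}\qquad\text{\rm(b)}\ \ \cA=\cA_p(K)\ \text{ and }\ w\equiv1.
$$
There are positive constants $\gamma_0$ and $N$, depending only on $d,p,\delta,K$, such that under Assumption \ref{osc} $(\cA,\gamma_0)$ the following holds for $\lambda\ge N(R_0^{-2}+L+L^2)$.

$(i)$ For $u\in S_p(\bR^{1+2d}_T,w)$ and $\|\cdot\|=\|\cdot\|_{L_p(\bR^{1+2d}_T,w)}$,
\begin{equation}\label{est}
\lambda\|u\|+\lambda^{1/2}\|D_vu\|+\|D_v^2u\|+\|Yu\|\le N\|Pu+b^iD_{v_i}u+(c+\lambda)u\|.
\end{equation}

$(ii)$ For every $f\in L_p(\bR^{1+2d}_T,w)$, the equation $Pu+b^iD_{v_i}u+(c+\lambda)u=f$ has a unique solution $u\in S_p(\bR^{1+2d}_T,w)$.
\end{theorem}

By $(i)$, if $f=0$ for $t<S$, then $u=0$ for $t<S$. Hence the Cauchy problem with zero initial data is also uniquely solvable on every finite interval. The next theorem is the key step. It also shows that the condition on the model coefficients in case (b) is necessary.

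\begin{theorem}\label{transfer}
Let $p\in(1,\infty)$ and $\ba\in\cS_\delta$. If $\cK_p(\ba)\le K$, then for all $T\in(-\infty,\infty]$ and $u\in S_p(\bR^{1+2d}_T)$,
\begin{equation}\label{model}
\|D_v^2u\|_{L_p(\bR^{1+2d}_T)}\le N\|\bP u\|_{L_p(\bR^{1+2d}_T)},
\end{equation}
where $N=N(d,p,\delta,K)$. Conversely, if \eqref{model} holds for all $T$ and $u$ with some constant $N$, then $\cK_p(\ba)\le N$.
\end{theorem}

The mixed-norm results of \cite{DY} carry over to the larger class of coefficients.

\begin{corollary}\label{mixed}
Let $p,r_1,\dots,r_d,q\in(1,\infty)$, $w_0\in A_q(\bR)$, $w_i\in A_{r_i}(\bR)$, and $\alpha\in(-1,p-1)$. Consider either of the following iterated norms on $\bR^{1+2d}_T$, listed starting with the innermost one:
\begin{gather*}
L_p(dx),\ L_{r_1}(w_1dv_1),\ \dots,\ L_{r_d}(w_ddv_d),\ L_q(w_0dt);\\
L_p(|x|^\alpha dxdt),\ L_{r_1}(w_1dv_1),\ \dots,\ L_{r_d}(w_ddv_d).
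\end{gather*}
Then Theorem \ref{main} with $\cA=\cB$ holds in the corresponding spaces, with constants depending on $d$, $\delta$, the exponents, and the Muckenhoupt constants. Moreover, $\|(-\Delta_x)^{1/3}u\|+\|D_v(-\Delta_x)^{1/6}u\|$ may be added to the left side of \eqref{est}.
\end{corollary}

The same two terms may be added in case (b), by \cite[Theorem 5.1]{DY} applied to $Y-\Delta_v+\lambda$.

\begin{remark}
Case (a) covers $a=a_+1_{v\in\Omega}+a_-1_{v\notin\Omega}$, where $\Omega$ is a bounded $C^1$ domain and $a_\pm$ are arbitrary constant elliptic matrices. To illustrate (b), let $d=1$. Multiplying $Hg$ by $-D_v^2g$ and integrating gives $\cK_2(\ba)\le\delta^{-1}$ for \emph{every} $\ba\in\cS_\delta$. So for $p=2$, and for $p$ close to $2$ by Lemma \ref{open}, the theorem applies to all coefficients that are measurable in $(t,v)$ and VMO in $x$.
\end{remark}

In both parts of the last theorem, $a(\cdot,x,\cdot)$ is an a.e.\ limit of elements of $\cB$ for each fixed $x$. Only the regularity in $x$ is missing.

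\begin{theorem}\label{counter}
Let $d=1$.

$(i)$ Let $p>1$, $\beta\in[0,1)$, and $p>3/2-\beta$. There are $\delta>0$, a measurable $a=a(t,x)\in[\delta,\delta^{-1}]$, and a strong solution $u$ of $Pu=0$ in $\{t<0\}$, bounded in every $Q_R$, such that
$$
\int_{Q_2}|D_v^2u|^p|t|^{-\beta}\,dz=\infty.
$$

$(ii)$ Let $1<p<2$. There are $\delta>0$ and a measurable $a=a(x,v)\in[\delta,\delta^{-1}]$ such that $\|D_v^2u\|_{L_p}\le N(\|Pu\|_{L_p}+\|u\|_{L_p})$ fails on $C_0^\infty(\bR^3)$ for every $N$.
\end{theorem}

\begin{remark}
An estimate \eqref{est} that is uniform in $T$ implies a local bound for $D_v^2u$ in terms of $Pu$ and $u$, by the usual iteration over nested cylinders (as in \cite[Lemma 4.5]{DY}). So $(i)$ with $\beta=0$ and $(ii)$ together disprove the unweighted estimate for every $p\in(1,\infty)$. Part $(i)$ with $\beta=1/2$ disproves the weighted estimate for every $p$, with $a=a(t,x)$. The examples extend to $d\ge2$ by adding passive variables.

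Two points are left open. We do not know whether the unweighted estimate holds for all measurable $a(t,x)$ when $1<p\le3/2$. Also, we do not track the dependence of the constants on $\delta$, which is shown in \cite{DY} to be polynomial for the smaller class considered there.
\end{remark}

\section{Auxiliary results}\label{s3}

The closure of $\bR^{1+2d}_T$, with the kinetic quasi-distance, is a space of homogeneous type, uniformly in $T$. Each of its balls lies, up to a null set, in a cylinder $Q_r(z_0)\subset\bR^{1+2d}_T$ of comparable measure, and conversely (see \cite[Section 3]{DY}). Weights in $A_p$ or $A_p\cap RH_\sigma$ restrict to weights of the same kind on this space, and its maximal operator $\cM$ is bounded on $L_p(w)$ for $w\in A_p$. Restrictions of $C_0^\infty(\bR^{1+2d})$ functions are dense in $S_q(\bR^{1+2d}_T)$ for $1\le q<\infty$, by the mollification in \cite[Lemma 4.4]{DY}.

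\begin{lemma}\label{kernel}
Let $q\in(1,\infty)$. All norms are taken over $\bR^{1+2d}_T$.

$(i)$ If $w\in A_q$, $\lambda>0$, and $u\in S_q(w)$, then
$$
\lambda\|u\|_{L_q(w)}+\lambda^{1/2}\|D_vu\|_{L_q(w)}\le N(d,q,[w]_{A_q})\|(Y-\Delta_v+\lambda)u\|_{L_q(w)}.
$$

$(ii)$ If $u\in S_q$ vanishes outside a time interval of length $\tau$ and $0\le1/q-1/\tilde q<1/(4d+2)$, then $\||u|+|D_vu|\|_{L_{\tilde q}}\le N(d,q,\tilde q,\tau)\|(Y-\Delta_v)u\|_{L_q}$.
\end{lemma}

\begin{proof}
Using the cutoffs $\zeta(t/n^2,x/n^3,v/n)$, we may assume that $u$ has bounded support. With $g=(Y-\Delta_v+\lambda)u$ and $s=t-t'$, we have $u(z)=\int_{s>0}e^{-\lambda s}\Gamma(z,z')g(z')\,dz'$. Here Kolmogorov's kernel satisfies
$$
|\Gamma|+s^{1/2}|D_v\Gamma|\le Ns^{-2d}\exp\Big(-\frac{|x'-x-sv|^2}{Ns^3}-\frac{|v'-v|^2}{Ns}\Big).
$$
The part of the integral with $r^2<s<4r^2$ contributes at most $Nr^2e^{-\lambda r^2}\cM g(z)$ to $u$ and $Nre^{-\lambda r^2}\cM g(z)$ to $D_vu$. Summing over dyadic $r$ gives $(i)$. For $s<\tau$, the kernels $\Gamma$ and $D_v\Gamma$ are uniformly in $L_m$, with respect to either point, when $m<(4d+2)/(4d+1)$. So $(ii)$ follows from Young's inequality.
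\end{proof}

\begin{lemma}[Poincar\'e inequality]\label{poinc}
Let $q\in(1,\infty)$ and $u\in S_q(Q_2)$. There is a polynomial $\pi$ with $Y\pi=0$ and $D_v^2\pi=0$ such that
$$
\||u-\pi|+|D_v(u-\pi)|\|_{L_q(Q_2)}\le N(d,q)\||Yu|+|D_v^2u|\|_{L_q(Q_2)}.
$$
\end{lemma}

\begin{proof}
Put $y=(-t,x)$ and $V=(1,v)$. Then $Y=-V\cdot D_y$ and $Q_2=\Omega\times B_2$ with a convex domain $\Omega\subset\bR^{1+d}$. Let $Z(y)\cdot V$ be the $L_2(B_2)$ projection of $u(y,\cdot)$ onto affine functions of $v$, and let $R=u-Z\cdot V$. The Poincar\'e inequality in $v$ gives $\||R|+|D_vR|\|_{L_q}\le N\|D_v^2u\|_{L_q}$. For $e_{kl}=(D_kZ_l+D_lZ_k)/2$ we have
$$
e_{kl}(y)V_kV_l=-Yu-V\cdot D_yR .
$$
The monomials $V_kV_l$, $k\le l$, are linearly independent. Testing against a dual system in $C_0^\infty(B_2)$, we get $\|e\|_{W_q^{-1}(\Omega)}\le N\||Yu|+|R|\|_{L_q(Q_2)}$.

We now use Korn's inequality in negative norms: there is a field $Z^0$, equal to a constant plus a skew-symmetric linear map of $y$, with $\|Z-Z^0\|_{L_q(\Omega)}\le N\|e\|_{W_q^{-1}(\Omega)}$. Indeed, Ne\v cas's inequality \cite{N} states that $\|F\|_{W_q^m}\le N\|DF\|_{W_q^{m-1}}+N\|F\|_{W_q^{m-1}}$ for integers $m$. Apply it with $m=0,-1$ and use $D_{kl}Z_i=D_ke_{il}+D_le_{ik}-D_ie_{kl}$. This yields $\|Z\|_{L_q}\le N\|e\|_{W_q^{-1}}+N\|Z\|_{W_q^{-1}}$, and the last term is removed, modulo the kernel of $e$, by compactness. It remains to take $\pi=Z^0\cdot V$.
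\end{proof}

\begin{lemma}\label{real}
Let $1<q_0<s<q<q_1<\infty$, $A\ge1$, and $\omega\in A_{q/s}\cap RH_\sigma$ with $q\sigma'<q_1$. There are $\gamma_1>0$ and $N$, depending only on $d$, $A$, the exponents, and the constants of $\omega$, with the following property. Let $\gamma\le\gamma_1$, let $F,G\in L_q(\bR^{1+2d}_T,\omega)$ be nonnegative, and let $F$ vanish outside a time interval of length $\gamma R_0^2$. Suppose that on every $Q_r(z_0)\subset\bR^{1+2d}_T$ with $r\le R_0/2$ we have $F\le F_1+F_2$, where
\begin{gather*}
[F_1]_{q_0,Q_r(z_0)}\le AE,\qquad [F_2]_{q_1,Q_r(z_0)}\le A[F]_{q_0,Q_{2r}(z_0)}+AE,\\
E=[G]_{q_0,Q_{2r}(z_0)}+\gamma^{1/q_0-1/s}[F]_{s,Q_{2r}(z_0)}.
\end{gather*}
Then $\|F\|_{L_q(\omega)}\le N\|G\|_{L_q(\omega)}$.
\end{lemma}

\begin{proof}
If $r>R_0/2$, then $F$ vanishes outside a fraction $4\gamma$ of $Q_r(z_0)$. By H\"older's inequality, the hypothesis then holds with $F_1=F$, $F_2=0$, and a larger $A$.

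We use the following case of \cite[Theorem 3.1 and Section 5]{AM}, valid in spaces of homogeneous type. Let $m>1$ and $m\sigma'<\kappa$. Suppose that nonnegative functions satisfy $\mathsf F\le\mathsf G_B+\mathsf H_B$ on every ball $B$, with $[\mathsf G_B]_{1,B}\le\inf_B\mathsf G$ and $[\mathsf H_B]_{\kappa,B}\le A'(\inf_B\cM\mathsf F+\inf_B\mathsf G)$. Then $\|\cM\mathsf F\|_{L_m(\omega)}\le N\|\mathsf G\|_{L_m(\omega)}$, provided that the left side is finite.

Take $m=q/q_0$, $\kappa=q_1/q_0$, $\mathsf F=F^{q_0}$, and $\mathsf G=N\cM(G^{q_0})+N\gamma^{1-q_0/s}(\cM F^s)^{q_0/s}$. Since $\omega\in A_{q/s}\subset A_{q/q_0}$, we obtain $\|F\|\le N\|G\|+N\gamma^{1/q_0-1/s}\|F\|$ in $L_q(\omega)$. The last term is absorbed if $\gamma$ is small.
\end{proof}

\section{$S_p$-estimate for the model equation}\label{s4}

In this section $\ba\in\cS_\delta$, and functions may be complex-valued.

\subsection{Proof of Theorem \ref{transfer}}
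The first lemma is a local form of the D\"oblin-Fourier cancellation of \cite{LMM}. We give a short proof based on their idea of comparing two families of velocity paths.

\begin{lemma}\label{damp}
For every $\ve>0$ there is $\kappa=\kappa(d,\delta,\ve)\ge2$ with the following property. If $k\in\bR^d$, $|k|\ge\kappa$, $k_0\in\bR$, and $g$ is smooth in $\overline{C_1}$ and satisfies $Hg=i(k\cdot v+k_0)g$ there, then $|g(0,0)|\le\ve\fint_{C_1}|g|$.
\end{lemma}

\begin{proof}
Multiplication by $e^{-ik_0t}$ removes $k_0$. We first show that if $|k|=1$ and $g$ is a solution in $C_7$ with $|g|\le1$, then $|g(0,0)|\le1-\theta$ for some $\theta=\theta(d,\delta)>0$.

Let $g_0=g(-1,0)$. By the Krylov-Safonov H\"older estimate \cite[Chapter VII]{L}, there is $\eta=\eta(d,\delta)\le1/8$ such that $|g(-1,v)-g_0|\le1/8$ for $|v|\le\eta$. Let $dV_s=\sqrt{2\ba(-s,V_s)}\,dW_s$ with $V_0=0$, and let $\tau$ be the minimum of $1$ and the exit time from $B_6$. By It\^o's formula,
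$$
g(0,0)=\bE\xi,\qquad \xi=\exp\Big(i\int_0^\tau k\cdot V_s\,ds\Big)g(-\tau,V_\tau),\qquad|\xi|\le1 .
$$
Put $\psi_0=0$ and $\psi_1(s)=6\pi s(1-s)k$. Consider the disjoint events $E_l=\{\sup_{s\le1}|V_s-\psi_l(s)|<\eta\}$, $l=0,1$. Since $\int_0^1k\cdot\psi_1\,ds=\pi$, we have $|\xi-(-1)^lg_0|\le1/4$ on $E_l$.

For $\rho_s=\eta^2-|V_s-\psi_l(s)|^2$, the drift of $\rho_s^2$ is at least $8\delta\eta^2-N\rho_s\ge-\mu\rho_s^2$ as long as $\rho_s>0$, where $\mu=\mu(d,\delta)$. Thus $e^{\mu s}\rho_s^2$, stopped when $\rho_s$ vanishes, is a submartingale. It follows that each $E_l$ has probability at least $\theta:=e^{-\mu}$. Pairing a mass $\theta$ of $E_0$ with a mass $\theta$ of $E_1$, we get $|\bE\xi|\le1-2\theta+\theta/2\le1-\theta$.

For general $k$, translation and scaling give $|g(t,v)|\le(1-\theta)\sup_{C_{7r}(t,v)}|g|$ with $r=|k|^{-1/3}$. Iterating, we obtain $|g(0,0)|\le(1-\theta)^n\sup_{C_{1/2}}|g|$ whenever $14rn\le1$. Finally, $H(|g|^2+\nu)^{1/2}\le0$ for every $\nu>0$. So the local maximum principle \cite[Chapter VII]{L} gives $\sup_{C_{1/2}}|g|\le N(d,\delta)\fint_{C_1}|g|$. The lemma follows by taking $n$ large.
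\end{proof}

From now until the end of the proof of Theorem \ref{transfer}, $T$ is finite and $\cK_p(\ba)\le K$. We write $N_0$ for constants depending only on $d,p$, and $N_K$ for constants depending only on $d,p,\delta,K$. For a family of functions, $\|(g_l)\|$ is the $L_p$ norm of $(\sum_l|g_l|^2)^{1/2}$ over $\{t<T\}$. Functions are set to zero for $t>T$ before a maximal operator is applied. By the Fefferman-Stein inequality, $M_t,M_x,M_v$ are bounded in this norm.

Let $\cD$ be the set of dyadic parabolic cubes $D=I\times J\subset\bR^{1+d}$, where $|I|=r_D^2$ and $J$ has side $r_D=2^{-j}$. We call $j$ the generation of $D$. Let $(t_D,v_D)$ be the center of $D$, and let $D^*=3I\times3J$ be the concentric enlargement.

\begin{lemma}\label{vec}
Let $(g_D)$ be a finite family of smooth functions of $(t,v)$, indexed by cubes $D\in\cD$. Then
\begin{equation}\label{v1}
\|(1_DD_v^2g_D)\|\le N_K\big\|\big(1_{D^*}(|Hg_D|+r_D^{-1}|D_vg_D|+r_D^{-2}|g_D|)\big)\big\|.
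\end{equation}
If $\ve\le1$, $|k_D|\ge\kappa(d,\delta,\ve)r_D^{-3}$, and $F_D=Hg_D-ik_D\cdot(v-v_D)g_D$, then
\begin{equation}\label{v2}
\|(1_Dr_D^{-2}g_D)\|\le N_K\|(1_{D^*}F_D)\|+N_0\ve\|(1_{D^*}r_D^{-2}g_D)\|.
\end{equation}
\end{lemma}

\begin{proof}
By density, \eqref{par} holds on $W_p^{1,2}(\bR^{1+d}_T)$. Applying it to sums with random signs and using Khintchine's inequality, we get
\begin{equation}\label{v0}
\|(\partial_t\Psi_D)\|+\|(D_v^2\Psi_D)\|\le N_K\|(H\Psi_D)\|
\end{equation}
for any finite family $(\Psi_D)$ in that space. Taking $\Psi_D=\zeta_Dg_D$, with standard cutoffs that equal $1$ on $D$ and are supported in $D^*$, we obtain \eqref{v1}.

To prove \eqref{v2}, let $\Phi_D$ and $\Psi_D$ solve
$$
H\Phi_D-i1_{D^*}k_D\cdot(v-v_D)\Phi_D=1_{D^*}F_D,\qquad H\Psi_D=1_{D^*}|F_D|
$$
in the whole space, and vanish before the initial time of $D^*$. As $\ba$ is smooth, these solutions exist in $W_q^{1,2}$, for all $q\in(1,\infty)$, on finite time intervals. The Feynman-Kac formula gives $|\Phi_D|\le\Psi_D$. On $D^*$ we have $\Psi_D\le N_0r_D^2M_t(\partial_t\Psi_D)$. So by \eqref{v0},
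\begin{equation}\label{v3}
\|(1_{D^*}r_D^{-2}\Phi_D)\|\le N_K\|(1_{D^*}F_D)\|.
\end{equation}
The function $h_D=g_D-\Phi_D$ solves the homogeneous equation in $D^*$, and $C_{r_D}(t,v)\subset D^*$ for $(t,v)\in D$. By Lemma \ref{damp} and scaling, $|h_D|\le N_0\ve M_tM_v(1_{D^*}h_D)$ a.e.\ on $D\cap\{t<T\}$. Together with \eqref{v3}, this proves \eqref{v2}.
\end{proof}

We next choose the Galilean frames. Suppose that the Fourier transform of $h(x)\in L_p$ is supported in $B_{8^j\beta}(8^jk)$, where $0<\beta\le1$. Then $e^{-i8^jk\cdot x}h$ is reproduced by convolution with a fixed Schwartz function dilated to the scale $8^{-j}/\beta$. Consequently, for $|y|\le N_08^{-j}$,
\begin{equation}\label{band}
|h(x+y)|\le N_0M_xh(x),\qquad|(D_x-i8^jk)h(x)|\le N_0\beta8^jM_xh(x).
\end{equation}

\begin{lemma}\label{frames}
Fix $n\ge1$. To each cube $D$ of generation $j$, $|j|\le n$, one can assign an affine function $\varphi_D:\bR\to\bR^d$ with $\varphi_D'=v_D$ so that the following holds. Let $h_j(t,x,v)$, $|j|\le n$, have $x$-spectrum in $B_{8^j\beta}(8^jk)$, where $\beta\le1$. For $D$ of generation $j$, put $(h_j)_D=h_j(t,x-\varphi_D(t),v)$. Then, with norms over $\bR^{1+2d}_T$,
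$$
\|(1_{D^*}(h_j)_D)\|\le N_0\|(h_j)\|,\qquad\|(h_j)\|\le N_0\|(1_D(h_j)_D)\|.
$$
\end{lemma}

\begin{proof}
Apply the three lattice theorem \cite{LN} in each coordinate. It splits $\cD$ into $3^{d+1}$ classes such that, within a class, the sets $D^*$ of each generation tile $\bR^{1+d}$, and each tiling refines the preceding one. Let $\hat D$ be the cube of the same class and the preceding generation with $D^*\subset\hat D^*$. Define $\varphi_D(t)=tv_D$ in generation $-n$, and then inductively
$$
\varphi_D(t)=\varphi_{\hat D}(t_D)+(t-t_D)v_D .
$$
On $D^*$ we have $|\varphi_D-\varphi_{\hat D}|=|t-t_D||v_D-v_{\hat D}|\le N_0r_D^3$.

Fix $(t,v)$ and a class. Let $D_j$ be the cube of generation $j$ in this class with $(t,v)\in D_j^*$. Summing a geometric series, we get
$$
|\varphi_{D_j}(t)-\varphi_{D_n}(t)|\le N_08^{-j}.
$$
The $L_p(dx;\ell_2)$ norm is invariant under the common translation by $\varphi_{D_n}(t)$. The remaining translations, and their inverses, are controlled by \eqref{band} and the Fefferman-Stein inequality. Hence, for any set $\mathcal J$ of generations, the families $((h_j)_{D_j})_{j\in\mathcal J}$ and $(h_j)_{j\in\mathcal J}$ have comparable norms in $L_p(dx;\ell_2)$.

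For the first inequality, let $\mathcal J$ consist of all generations. For the second, let $\mathcal J=\{j:(t,v)\in D_j\}$, and note that every $j$ belongs to this set for exactly one class. In both cases, sum over the classes and integrate in $(t,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
By density, we may assume that $u\in C_0^\infty(\bR^{1+2d})$, and then that $T<\infty$. Let $f=\bP u$. Let $\ve,\beta\in(0,1]$, to be chosen later, and let $\kappa$ be given by Lemma \ref{damp}. Fix $k$ with $\kappa\le|k|\le64\kappa$ and $\chi\in C_0^\infty(B_\beta(k))$. Denote by $u_j,f_j$ the images of $u,f$ under the Fourier multiplier $\chi(8^{-j}\cdot)$ in $x$, for $|j|\le n$. Since $\ba$ does not depend on $x$, we have $\bP u_j=f_j$. For $D$ of generation $j$, set $g_D=(u_j)_D$ and $k_D=8^jk$. Since $\varphi_D'=v_D$,
\begin{align*}
Hg_D&=(f_j)_D+(v-v_D)\cdot(D_xu_j)_D,\\
F_D&=(f_j)_D+(v-v_D)\cdot((D_x-i8^jk)u_j)_D .
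\end{align*}
Only finitely many $D^*$ meet the $(t,v)$-support of $u$. We may therefore apply Lemma \ref{vec} for each fixed $x$ and integrate the $p$-th powers in $x$.

Put $U=\|(4^ju_j)\|<\infty$, and note that $|v-v_D|\le N_02^{-j}$ on $D^*$. By \eqref{v2}, Lemma \ref{frames}, and \eqref{band},
$$
U\le N_K\|(f_j)\|+(N_K\beta+N_0\ve)U .
$$
Choose $\ve$ and $\beta$ so that $N_K\beta+N_0\ve\le1/2$. This fixes $\kappa$ and gives $U\le N_K\|(f_j)\|$. In the same way, \eqref{v1} yields
$$
\|(D_v^2u_j)\|\le N_K\big(\|(f_j)\|+U+\|(2^jD_vu_j)\|\big).
$$
For every $\nu>0$ we have the interpolation inequality $2^j|D_vu_j|\le\nu M_v(D_v^2u_j)+N_0\nu^{-1}4^jM_vu_j$. Taking $\nu$ small, we conclude that $\|(D_v^2u_j)\|\le N_K\|(f_j)\|$. The constant does not depend on $n$, so the same holds with $j$ ranging over $\mathbb Z$.

Finally, choose finitely many functions $\chi^l$ of the above type with $\sum_l\sum_j\chi^l(8^{-j}\xi)=1$ for $\xi\ne0$. This choice depends only on $d,\kappa,\beta$. The Littlewood-Paley inequalities in $x$ give
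$$
\|D_v^2u\|_{L_p}\le N_K\sum_l\|(D_v^2u_j^l)\|\le N_K\sum_l\|(f_j^l)\|\le N_K\|f\|_{L_p},
$$
which is \eqref{model}. For the converse, apply \eqref{model} to $g(t,v)\zeta(x/R)$ with $0\ne\zeta\in C_0^\infty(\bR^d)$, divide by $R^{d/p}$, and let $R\to\infty$.
\end{proof}

\subsection{Consequences}

\begin{lemma}\label{local}
Let $1<p_0<p_1<\infty$, and suppose that $\cK_q(\ba)\le K$ for all $q\in[p_0,p_1]$.

$(i)$ Let $q\in[p_0,p_1]$, and let $f\in L_q(\bR^{1+2d}_T)$ vanish for $t<T-\tau$. There is $\psi\in S_q(\bR^{1+2d}_T)$, vanishing for $t<T-\tau$, with $\bP\psi=f$ and $\|\psi\|_{S_q}\le N(d,q,\delta,K,\tau)\|f\|_{L_q}$. If $f\in C_0^\infty$, then $\psi$ is smooth and does not depend on $q$.

$(ii)$ Let $G'\Subset G$ be bounded open sets, and write $G_T=G\cap\{t<T\}$. If $h\in S_{p_0}(G_T)$ and $\bP h=0$ in $G_T$, then
$$
\||h|+|D_vh|+|D_v^2h|\|_{L_{p_1}(G'_T)}\le N\||h|+|D_vh|\|_{L_{p_0}(G_T)},
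$$
where $N=N(d,p_0,p_1,\delta,K,G,G')$.
\end{lemma}

\begin{proof}
$(i)$ For $f\in C_0^\infty$, take $\psi(z)=\bE\int_0^\infty f(t-s,X_s,V_s)\,ds$, where $dX_s=V_s\,ds$, $dV_s=\sqrt{2\ba(t-s,V_s)}\,dW_s$, and $(X_0,V_0)=(x,v)$. This is a smooth solution, and it decreases rapidly in $(x,v)$ together with its derivatives. The bound follows from Theorem \ref{transfer}, the equation, and Lemma \ref{kernel} $(ii)$. The general case follows by density.

$(ii)$ By H\"ormander's theorem, $h$ is smooth in $G_T$. Replacing $T$ with $T'<T$ and letting $T'\uparrow T$ at the end, we may assume that $h$ is smooth up to $t=T$. For $\zeta\in C_0^\infty(G)$ we have $\bP(\zeta h)=h\bP\zeta-2\ba D_v\zeta\cdot D_vh$. Theorem \ref{transfer} bounds $D_v^2(\zeta h)$ and $Y(\zeta h)$ in $L_q$ by the $L_q$ norm of $|h|+|D_vh|$ on the support of $\zeta$. Lemma \ref{kernel} $(ii)$ then bounds $\zeta h$ and $D_v(\zeta h)$ in $L_{\tilde q}$. Finitely many such steps with shrinking cutoffs lead from $p_0$ to $p_1$.
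\end{proof}

\begin{lemma}\label{open}
If $\cK_p(\ba)\le K$, then $\cK_q(\ba)\le K'$ for $|q-p|\le\ve$, where $\ve>0$ and $K'$ depend only on $d,p,\delta,K$.
\end{lemma}

\begin{proof}
The operator $R=D_v^2(\partial_t-\Delta_v)^{-1}$ is bounded on $L_q(\bR^{1+d}_T)$ for all $q\in(1,\infty)$, uniformly in $T$. Hence so is $Af=f-(\ba^{ij}-\delta_{ij})R_{ij}f$. If $f=(\partial_t-\Delta_v)g$ with $g\in C_0^\infty$, then $Rf=D_v^2g$ and $Af=Hg$. Such $f$ are dense in $L_p$, so \eqref{par} implies $\|f\|_{L_p}\le N\|Af\|_{L_p}$. By Shne\u{\i}berg's theorem, in the quantitative form of \cite[Theorem A.1]{ABES}, a lower bound for an operator on a complex interpolation scale persists in a neighborhood of the parameter. The neighborhood and the new bound depend only on the parameter, the original bound, and the operator norms. Thus $\|D_v^2g\|_{L_q}\le N\|f\|_{L_q}\le N\|Hg\|_{L_q}$ for $q$ near $p$.
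\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Let $w'=w^{1-p'}\in A_{p'}$. We first fix exponents $1<p_0<s<p<p_1$ and $p_1'<s_*<p'$, depending only on $d,p,\delta,K$, with two properties:
\begin{itemize}
\item[--] $\cK_q(\ba)\le N$ for all $\ba\in\cA$ and $q\in[p_0,p_1]$;
\item[--] Lemma \ref{real} applies to $w$ with $(q_0,s,q,q_1)=(p_0,s,p,p_1)$, and to $w'$ with $(q_0,s,q,q_1)=(p_1',s_*,p',p_0')$.
\end{itemize}
In case (b), this is possible by Lemma \ref{open}. In case (a), the self-improving and reverse H\"older properties of $w$ and $w'$ provide $s$, $s_*$, and the two exponents $\sigma$. We then take $p_0$ close to $1$ and $p_1$ large, and use \eqref{dong}. The number $\gamma_0$ is taken small enough for the two applications of Lemma \ref{real} below. Set $\tau=\gamma_0R_0^2$.

\begin{proof}[Proof of Theorem \ref{main} $(i)$]
\textit{Step 1.} Suppose that $u$ vanishes outside a time interval of length $\tau$. We claim that $\|D_v^2u\|\le N\|Pu\|$.

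Since $w\in A_{p/s}$, the functions $u,D_vu,D_v^2u,Yu$ are in $L_s$ on bounded sets. Let $Q_r(z_0)\subset\bR^{1+2d}_T$ with $2r\le R_0$, and let $\ba$ correspond to $Q_{2r}(z_0)$ in Assumption \ref{osc}. After a change of variables, $r=1$ and $z_0=0$. By H\"older's inequality and the boundedness of $a-\ba$,
$$
[\bP u]_{p_0,Q_2}\le NE,\qquad E=[Pu]_{p_0,Q_2}+\gamma_0^{1/p_0-1/s}[D_v^2u]_{s,Q_2}.
$$
Let $\psi$ be the solution of $\bP\psi=1_{Q_2}\bP u$ given by Lemma \ref{local} $(i)$. Then $[D_v^2\psi]_{p_0,Q_2}\le NE$. The function $h=u-\psi$ satisfies $Yh=\ba^{ij}D_{v_iv_j}h$ in $Q_2$. Let $\pi$ be the polynomial given by Lemma \ref{poinc} for $h$. Since $\bP\pi=0$, Lemma \ref{local} $(ii)$ applies to $h-\pi$, and we get
\begin{align*}
[D_v^2h]_{p_1,Q_1}&\le N\big[|h-\pi|+|D_v(h-\pi)|\big]_{p_0,Q_2}\\
&\le N[D_v^2h]_{p_0,Q_2}\le N[D_v^2u]_{p_0,Q_2}+NE .
\end{align*}
The claim follows from Lemma \ref{real} with $F=|D_v^2u|$, $G=|Pu|$, $F_1=|D_v^2\psi|$, and $F_2=|D_v^2h|$.

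\textit{Step 2.} For general $u$, we localize in time as in \cite{DK,DY}. Take $\zeta\in C_0^\infty((0,\tau))$ with $\int|\zeta|^p=1$ and $\int|\zeta'|^p\le N\tau^{-p}$. Apply Step 1 to $\zeta(t-t_0)u$ and integrate the $p$-th powers in $t_0$. This gives
\begin{equation}\label{l0}
\|D_v^2u\|^p\le N\|Pu\|^p+NR_0^{-2p}\|u\|^p,
\end{equation}
with $N$ independent of $T$. Now apply \eqref{l0} to $e^{\lambda t}u$ on $\bR^{1+2d}_{\min(T,T')}$, multiply by $\lambda pe^{-\lambda pT'}$, and integrate over $T'\in\bR$. Since $\int_t^\infty\lambda pe^{-\lambda pT'}dT'=e^{-\lambda pt}$, we obtain
$$
\|D_v^2u\|\le N\|(P+\lambda)u\|+NR_0^{-2}\|u\|.
$$
By Lemma \ref{kernel} $(i)$ and the identity $Y-\Delta_v=P+(a^{ij}-\delta_{ij})D_{v_iv_j}$, the same bound holds for $\lambda\|u\|+\lambda^{1/2}\|D_vu\|$. The term $NR_0^{-2}\|u\|$ and the terms with $b$ and $c$ are absorbed when $\lambda\ge N(R_0^{-2}+L+L^2)$. The bound for $Yu$ follows from the equation.
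\end{proof}

The family $\cA_p(K)$ is not known to be convex. So we prove existence by duality, instead of deforming $a$ to the identity matrix.

\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
Uniqueness follows from $(i)$. By the method of continuity in $b$ and $c$, we may assume that $b=0$ and $c=0$.

\textit{Step 1.} Fix $S\in\bR$. We show that $P$ maps the functions in $S_p(\bR^{1+2d}_{S+\tau},w)$ that vanish for $t<S$ onto $L_p((S,S+\tau)\times\bR^{2d},w)$. The range is closed by $(i)$, applied to $e^{-\lambda t}u$. Let $h\in L_{p'}((S,S+\tau)\times\bR^{2d},w')$ annihilate the range, and extend $h$ by zero for $t>S+\tau$. Then
\begin{equation}\label{adj}
\int hPU\,dz=0\qquad\text{for all }U\in C_0^\infty(\{t>S\}).
\end{equation}
We have to prove that $h=0$.

Define $Q_r^+(z_0)$ like $Q_r(z_0)$, but with $0<t-t_0<r^2$. As a set, it coincides with a cylinder $Q_r(z_1)$. Let $t_0\ge S$ and $2r\le R_0$, and let $\ba$ correspond to $Q_{2r}^+(z_0)$. Again we normalize so that $r=1$ and $z_0=0$. Fix $\zeta\in C_0^\infty((-1,4)\times B_8\times B_2)$ equal to $1$ near $\overline{Q_1^+}$. For $\phi\in C_0^\infty(Q_1^+)$, let $\psi$ be the solution of $\bP\psi=\phi$ that vanishes before the support of $\phi$. Then $\zeta\psi\in C_0^\infty(Q_2^+)$ and
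$$
\bP(\zeta\psi)=\phi+\rho,\qquad\rho=\psi\bP\zeta-2\ba D_v\zeta\cdot D_v\psi .
$$
The derivatives of $\zeta$ are supported in a fixed compact set near which $\bP\psi=0$. Hence Lemma \ref{local} gives
$$
\|\rho\|_{L_{p_1}}\le N\|\phi\|_{L_{p_0}},\qquad\|D_v^2(\zeta\psi)\|_{L_{p_1}}\le N\|\phi\|_{L_{p_1}}.
$$
By \eqref{adj} with $U=\zeta\psi$,
$$
\int h\phi\,dz=\int h(a^{ij}-\ba^{ij})D_{v_iv_j}(\zeta\psi)\,dz-\int h\rho\,dz .
$$
Both terms on the right are linear in $\phi$. By duality, $h=h_1+h_2$ on $Q_1^+$, where
\begin{gather*}
[h_1]_{p_1',Q_1^+}\le N[(a-\ba)h]_{p_1',Q_2^+}\le N\gamma_0^{1/p_1'-1/s_*}[h]_{s_*,Q_2^+},\\
[h_2]_{p_0',Q_1^+}\le N[h]_{p_1',Q_2^+}.
\end{gather*}
After the reflection $(t,x,v)\mapsto(-t,-x,v)$, Lemma \ref{real} applies with $F=|h|$ and $G=0$. Thus $h=0$.

\textit{Step 2.} Let $f$ vanish for $t<S$, and extend it by zero for $t>T$. Suppose that $(P+\lambda)u=f$ has been solved on $\bR^{1+2d}_{T'}$, which is trivial for $T'=S$. Let $\xi(t)$ be a cutoff equal to $1$ for $t<T'-\tau/2$ and to $0$ near $[T',\infty)$. Then $f-(P+\lambda)(\xi u)$ vanishes for $t<T'-\tau/2$. By Step 1 and conjugation with $e^{\lambda t}$, we obtain a solution on $\bR^{1+2d}_{T'+\tau/2}$. So the equation is solvable for every finite $T'$. By $(i)$, these solutions are consistent and uniformly bounded, and hence give a solution on $\bR^{1+2d}_T$. Such $f$ are dense and the range of $P+\lambda$ is closed, which completes the proof.
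\end{proof}

\begin{proof}[Proof of Corollary \ref{mixed}]
Every weight $\omega(t,v)$ in the parabolic $A_p$ class belongs to the kinetic class $A_p$. So does $|x|^\alpha\omega(v)$ with $\omega\in A_p(\bR^d)$, by \cite[Lemma 3.4]{DY}. Put $G=\lambda|u|+\lambda^{1/2}|D_vu|+|D_v^2u|+|Yu|$, and let $f$ be the function on the right side of \eqref{est}. For any such weight with constant at most $\Lambda$, and any $\ve>0$, Theorem \ref{main} gives
$$
\|G\|\le N(d,p,\delta,\Lambda)\big\||f|+\ve G\big\|
$$
in the weighted $L_p$ norm. Indeed, the theorem applies whenever the right side is finite.

The extrapolation theorem \cite[Theorem 2.5]{DK} requires such an inequality only for one sufficiently large $\Lambda$. Iterating it as in \cite[Theorem 7.11]{DKr}, we get the same inequality in the mixed norms. Letting $\ve\to0$ proves \eqref{est}. The fractional derivatives are bounded by \cite[Theorem 6.1]{DY}, applied to $Y-\Delta_v+\lambda$. Finally, $\theta\ba+(1-\theta)I\in\cB$ for $\ba\in\cB$ and $\theta\in[0,1]$. So solvability follows by the method of continuity from the case $a=I$, which is covered by \cite{DY}.
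\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s6}

\begin{proof}[Proof of Theorem \ref{counter} $(i)$]
Transport converts oscillation in $x$ into oscillation in $v$, an effect also used in \cite{DW}. We iterate it across scales. In this proof, $N$ denotes absolute constants. We choose small numbers $\ve$, $\eta$, and $h\le\ve$, in this order. Put $\ell=\eta h$, $t_*=1+h^2$, and
$$
A(t,x)=\begin{cases}h^{-2}(2+\cos(x/h)),&0\le t<h^2,\\ h^2,&h^2\le t<t_*.\end{cases}
$$
Let $t_n=-t_*\ell^{2n}/(1-\ell^2)$. Define $a(t,x)=A(\ell^{-2n}(t-t_n),\ell^{-3n}x)$ for $t_n\le t<t_{n+1}$, $n\ge0$, and $a=1$ for the other $t$. Let $u=v^2/2+t-t_0$ for $t\le t_0$. For $t_0<t<0$, let $u=\bE V_{t-t_0}^2/2$, where
$$
dX_s=V_s\,ds,\qquad dV_s=\sqrt{2a(t-s,X_s)}\,dW_s,\qquad(X_0,V_0)=(x,v).
$$
For $t<0$, the function $u$ is smooth in $(x,v)$, locally Lipschitz in $t$, and solves $Pu=0$. By It\^o's formula, $u-v^2/2$ is bounded for $t_0<t<0$.

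Let $\rho=1+|x|+|v|^3$. We call $x_0$ an \emph{$n$-good point} if there are a number $m$ with $|m|\ge(4h^2)^{-n}$ and an affine function $\pi(v)$ such that
$$
U(t,x,v)=m^{-1}\ell^{-2n}\big(u(t_n+\ell^{2n}t,\,x_0+\ell^{3n}x,\,\ell^nv)-\pi(v)\big)
$$
satisfies $|U(0,x,v)-v^2/2|\le\ve\rho$ on $\bR^2$. The origin is $0$-good.

\textit{One step.} Let $x_0$ be $n$-good. Then $U$ solves the equation with the coefficient $A(t,x+\hat x)$, where $\hat x=\ell^{-3n}x_0$. Consider the corresponding process on the interval $(0,h^2)$. There $V$ has quadratic variation at most $6$, so $\bE|X_s-x|\le Nh^2(1+|v|)$ and $\bE\rho(X_s,V_s)\le N\rho$. Since $|D_xA|\le h^{-3}$ and $h\le\ve$, It\^o's formula gives
$$
U(h^2,x,v)=\frac{v^2}2+2+\cos\frac{x+\hat x}h+e_1,\qquad|e_1|\le N\ve\rho .
$$
For $s\in[1/2,1]$, the function $U(h^2+s,x,v)$ is the average of $U(h^2,\cdot)$ against a Gaussian with mean $(x+sv,v)$ and covariance comparable to $h^2I$. Therefore
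\begin{equation}\label{U}
U(h^2+s,x,v)=\frac{v^2}2+2+h^2s+e^{-s^3/3}\cos\frac{x+\hat x+sv}h+e_2,
\end{equation}
where $|D_x^iD_v^je_2|\le N\ve h^{-i-j}\rho$ for $i+j\le3$.

For fixed $s$ and $v$, the cosine in \eqref{U} has modulus at least $1/2$ on a subset of $\{|x|\le1\}$ of measure at least $1$. Fix $\ve$ small enough. Differentiating \eqref{U} twice in $v$, we draw two conclusions. First,
\begin{equation}\label{mass}
\int_0^{t_*}\int_{-1}^1\int_{-1}^1|D_v^2U|^p\,dxdvdt\ge1.
\end{equation}
Second, since $e^{-1/3}/2>1/4$, there is a set $E\subset[-1,1]$ with $|E|\ge1$ such that $m_1:=D_v^2U(t_*,x_1,0)$ satisfies $|m_1|\ge(4h^2)^{-1}$ for all $x_1\in E$.

Fix $x_1\in E$, and let $\pi_1$ be the first-order Taylor polynomial of $U(t_*,x_1,\cdot)$ at $0$. Then on $\bR^2$,
$$
|U(t_*,x,v)-\pi_1(v)-m_1v^2/2|\le N(h^{-1}|x-x_1|+h^{-3}|v|^3).
$$
For $|x-x_1|\le1$ and $|v|\le1$, this follows from \eqref{U} and Taylor's formula. Elsewhere it follows from $|U|\le N\rho$, $|\pi_1|\le N(1+|v|/h)$, and $|m_1|\le Nh^{-2}$. Substitute $x=x_1+\ell^3x'$ and $v=\ell v'$, and divide by $|m_1|\ell^2\ge\eta^2/4$. The right side becomes at most $4N\eta(|x'|+|v'|^3)$. Fix $\eta$ so that $4N\eta\le\ve$. Then $x_0+\ell^{3n}x_1$ is $(n+1)$-good, with $mm_1$ in place of $m$.

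\textit{Iteration.} The set $E$ contains at least $(8\ell^3)^{-1}$ points that are $4\ell^3$-separated. By induction, there are at least $(8\ell^3)^{-n}$ points in $[-2,2]$ that are $n$-good and $4\ell^{3n}$-separated. Applying \eqref{mass} at each of them, we obtain
\begin{align*}
\int_{Q_2}|D_v^2u|^p|t|^{-\beta}dz&\ge(8\ell^3)^{-n}\,\ell^{6n}(4h^2)^{-np}|t_n|^{-\beta}\\
&\ge N^{-1}\big(8^{-1}4^{-p}\eta^{3-2\beta}h^{3-2\beta-2p}\big)^n .
\end{align*}
Since $3-2\beta-2p<0$, the right side tends to infinity with $n$ if $h$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} $(ii)$]
Near $v=-1$, the variable $x$ plays the role of time. This reduces the claim to a parabolic counterexample in one space dimension. Such examples were given by Krylov \cite{Kr16} for $p<3/2$. To reach all $p<2$, we use a staircase laminate in the manner of Faraco \cite{F}.

Fix $K\ge1$, and define on $\bR^2$ the continuous, even, $p$-homogeneous function
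$$
\Phi(A,B)=K^p\min_{\delta\le\alpha\le1/\delta}|A-\alpha B|^p-|B|^p .
$$
We construct a finite martingale in $\bR^2$ that changes only one coordinate at each step. It starts at $0$ and moves in two steps to the four points $(\pm1,\pm1)$, with equal probabilities. It stops at $\pm(1,1)$, where $\Phi=-1$. From a point $(m,-m)$ it moves to $(-\delta m,-m)$, where it stops, or to $(2m,-m)$. From there it moves to $(2m,2\delta m)$, where it stops, or to $(2m,-2m)$. At all stopping points, $\Phi\le0$. The probability of passing from $(m,-m)$ to $(2m,-2m)$ is
$$
\theta=\frac{1+\delta}{2+\delta}\cdot\frac{1+2\delta}{2+2\delta}.
$$
Since $p<2$, we can fix $\delta=\delta(p)$ so that $2^p\theta<1$. After $n$ such cycles,
$$
\bE\Phi\le-\tfrac12+\tfrac12(2^p\theta)^n|\Phi(1,-1)|,
$$
which is negative for large $n$.

The terminal law of this martingale is a weak limit of the distributions of uniformly bounded pairs $(g_s,g_{yy})$ on $(0,1)^2$, with $g=g(s,y)\in C_0^\infty((0,1)^2)$. To see this, argue by induction on the number of steps. On an open set where the pair is nearly constant, add to $g$ the function $\nu\chi\,\Theta(s/\nu)$ to split the first coordinate, or $\nu^2\chi\,\Theta(y/\nu)$ to split the second. Here $\chi$ is a cutoff equal to $1$ on most of the set, and $\Theta$ is smooth and periodic. Its derivative $\Theta'$, respectively $\Theta''$, approximates the two-valued increment of mean zero. As $\nu\to0$, the change in the other coordinate tends to zero uniformly.

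Thus $\int\Phi(g_s,g_{yy})<0$ for some $g$. In other words, $\|g_{yy}\|_{L_p}>K\|g_s-\alpha g_{yy}\|_{L_p}$ for some measurable $\alpha(s,y)\in[\delta,\delta^{-1}]$. Take $0\ne\zeta\in C_0^\infty(\bR)$ and set
$$
s=x/\nu^2,\quad y=(v+1)/\nu,\quad u=\zeta(t)g(s,y),\quad a=\alpha(s,y).
$$
Then $\nu^2D_v^2u=\zeta g_{yy}$ and $\nu^2Pu=\zeta(g_s-\alpha g_{yy})-\nu\zeta yg_s+\nu^2\zeta'g$. Hence $\|D_v^2u\|_{L_p}>K(\|Pu\|_{L_p}+\|u\|_{L_p})$ for small $\nu$. The function $u$ is supported in the strip $0<x<1$. Placing the examples for $K=1,2,\dots$ in disjoint strips produces a single coefficient $a(x,v)$ with the required property.
\end{proof}

\end{document}
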